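\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}{Construction}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Op}{\mathcal O}
\newcommand{\OF}{\mathbf{OF}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Lattices of free open filters]{Lattices of free open filters with and without measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

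\begin{abstract}
We study which lattices occur as the poset $\OF(X)$ of free open filters on a Hausdorff space $X$. We prove in ZFC that a lattice with no infinite ascending chains occurs if and only if it is a coframe. In particular, all finite distributive lattices and all reversed successor ordinals occur. Earlier, products of finite chains had been obtained from measurable cardinals, and $(\w+1,\geq)$ from CH. We also show that some $\OF(X)$ is an infinite ordinal if and only if there is a measurable cardinal. If there is none, then our list contains every countable lattice of free open filters. These results answer questions of Bardyla, \v{S}upina and Zdomskyy.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our notation is that of \cite{Eng} and \cite{Kun}. Separation axioms are assumed only where they are mentioned. Spaces and lattices are nonempty, and filters are proper. A filter on a space $X$ is called
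\begin{itemize}
\item {\em open} ({\em regular open}) if it has a base of open (regular open) sets;
\item {\em an open ultrafilter} if it is maximal among open filters;
\item {\em free} if it has no cluster point in $X$.
\end{itemize}
For a Hausdorff space $X$, the free open filters on $X$ ordered by inclusion form the poset $\OF(X)$.

A {\em frame} is a complete lattice satisfying $a\wedge\bigvee B=\bigvee_{b\in B}(a\wedge b)$, and a {\em coframe} is the order dual of a frame. The frame of open subsets of a space $S$ is denoted by $\Op(S)$. We write $\Filt(H)$ for the poset of filters of a bounded lattice $H$, and $L^\infty$ for a poset $L$ with a new largest element added. A poset satisfies {\em ACC} ({\em DCC}) if it has no strictly increasing (decreasing) infinite sequence.

Answering a question of Pelant, Simon and Vaughan \cite{PSV}, Mooney \cite{M} found a Hausdorff space with exactly one free open filter. The order structure of $\OF(X)$ was then studied by Bardyla, \v{S}upina and Zdomskyy \cite{BSZ}, who proved the following.

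\begin{theorem}[{\cite[Theorem 3.8]{BSZ}}]\label{bsz}
If $\OF(X)$ is a lattice, then it is complete, distributive, and isomorphic to the poset of H-closed extensions of $X$.
\end{theorem}

They represented the following lattices as $\OF(X)$: finite chains in ZFC; the chain $(\w+1,\geq)$ under CH; the chains $(\w+n+1,\geq)$ under CH together with a measurable cardinal; and products of $n+1$ finite chains, given $n$ measurable cardinals. We know of no later additions to this list. Problems 3.10, 5.9, 4.18 and 4.12 of \cite{BSZ} ask the following.

\begin{question}\label{q1}
Which finite lattices have the form $\OF(X)$? Can a nonlinear one be obtained in ZFC?
\end{question}

\begin{question}\label{q2}
Can $\OF(X)$ be an infinite ordinal?
\end{question}

\begin{question}\label{q3}
Does ZFC prove that some ultrafilter on $\w$ has height greater than $\w$?
\end{question}

There were reasons to expect that large cardinals are needed for the examples above. The chains in \cite{BSZ} come from ultrafilters of large height (recalled in Section~\ref{s4}), and an ultrafilter of height greater than $\w+1$ yields a measurable cardinal \cite[Theorem 4.11]{BSZ}. Also, by \cite{BBLM}, a normal space with the modal logic of the four-element Boolean lattice exists if and only if there is a measurable cardinal. Nevertheless, all the examples above are instances of one ZFC theorem.

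\begin{main}
A lattice satisfying ACC is isomorphic to $\OF(X)$ for some Hausdorff space $X$ if and only if it is a coframe. In this case $X$ can be chosen scattered. If there are no measurable cardinals, then every countable $\OF(X)$ satisfies ACC.
\end{main}

In Section~\ref{s2} we translate the problem into the language of germs of open sets. Section~\ref{s3} supplies the ultrafilters which replace CH and measurable cardinals. In Section~\ref{s4} we prove the characterization in the Main Theorem and answer Questions~\ref{q1} and~\ref{q3}. In Section~\ref{s5} we prove its last assertion, and show that the answer to Question~\ref{q2} is positive exactly when a measurable cardinal exists. There we also describe the countable lattices $\OF(X)$ in the presence of a measurable cardinal $\kappa$, under the additional assumption $2^\kappa=\kappa^+$.

\section{General facts about germs of open sets}\label{s2}

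Let $\F$ be an open filter on a space $X$. Open sets $U$ and $V$ have the same {\em germ} if $U\cap F=V\cap F$ for some $F\in\F$. The germs $[U]$ form a Heyting algebra $\Op(X)/\F$, and $U\mapsto[U]$ is a homomorphism of Heyting algebras. In particular, $[X\setminus\overline U]$ is the pseudocomplement of $[U]$. The open filters containing $\F$ form a poset isomorphic to $\Filt(\Op(X)/\F)$.

We call a lattice {\em realizable} if it is isomorphic to $\Op(X)/\F$ for some Hausdorff space $X$ and some free regular open filter $\F$ on $X$. The ``if'' part of the next lemma is \cite[Proposition 4.2]{BSZ}, which rests on a construction of Mooney \cite{M}. We include a short variant of the proof.

\begin{lemma}\label{real}
Let $H$ be a bounded lattice with $0\neq1$. Then $\Filt(H)\cong\OF(Y)$ for some Hausdorff space $Y$ if and only if $H$ is realizable. If $H$ is realized on a scattered space, then $Y$ can be chosen scattered.
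\end{lemma}

\begin{proof}
($\Rightarrow$) Let $\F$ be the least element of $\OF(Y)$. The sets $\Int\overline F$, $F\in\F$, generate a free open filter contained in $\F$, so $\F$ is regular open. Also, $\Filt(H)\cong\Filt(\Op(Y)/\F)$. The principal filters, including the improper one, are the compact elements of $\Filt(H)^\infty$. Hence $\Filt(H)$ determines $H$, and $H\cong\Op(Y)/\F$.

($\Leftarrow$) Let $X$ and $\F$ realize $H$, and let $R$ be the set of free open ultrafilters on $X$ which do not contain $\F$. Put $Y=X\sqcup R\sqcup(R\times\w)\sqcup\{\infty\}$. Here $X$ is an open subspace and the points of $R\times\w$ are isolated. Basic neighborhoods of $r\in R$ are the sets $\{r\}\cup U\cup(\{r\}\times(\w\setminus n))$ with $U\in r$ open and $n\in\w$. Basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup((R\setminus E)\times\w)$ with $E$ finite. The space $Y$ is Hausdorff, and it is scattered if $X$ is.

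The sets $E\cup(E\times\w)$ are compact for finite $E$. So a free open filter on $Y$ has an open member missing $(R\times\w)\cup\{\infty\}$, and this member lies in $X$. Thus $\OF(Y)$ can be identified with the set of those $\G\in\OF(X)$ which are contained in no $r\in R$. Every open filter $\G\supseteq\F$ is of this kind. Suppose that $\G\in\OF(X)$ and $\F\not\subseteq\G$. Pick a regular open $W\in\F\setminus\G$. Every member of $\G$ meets $X\setminus\overline W$, so $\G\cup\{X\setminus\overline W\}$ extends to an element of $R$. Hence $\OF(Y)\cong\Filt(H)$.
\end{proof}

We call a frame {\em narrow} if there are no elements $a$ and $c_n>a$, $n\in\w$, with $c_n\wedge c_m=a$ for all $n\neq m$.

\begin{lemma}\label{frame}
Let $H$ be a bounded lattice such that $\Filt(H)$ is countable, or satisfies ACC, or satisfies DCC.
\begin{enumerate}
\item If $H=\Op(X)/\F$ for an open filter $\F$, then $H$ is a frame.
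\item If $H$ is a frame, then it is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
Considering principal filters, we see that $H$ is countable or satisfies one of the chain conditions.

1. A complete Heyting algebra is a frame, and a bounded lattice with a chain condition is complete. So assume that $H$ is countable. Let $\{[U_n]:n\in\w\}\subseteq H$, and let $[V_n]$, $n\in\w$, list the upper bounds of this set. Put $W=\bigcup_n(U_n\cap V_0\cap\dots\cap V_n)$. Then $[W]\geq[U_n]$ for all $n$. Since $W\subseteq V_m\cup\bigcup_{n<m}U_n$, we have $[W]\leq[V_m]$ for all $m$. Thus $[W]$ is the supremum.

2. If $a$ and $c_n$ witness that $H$ is not narrow, then $M\mapsto a\vee\bigvee_{n\in M}c_n$ is an order embedding of $\mathcal P(\w)$ into $H$, which is impossible.
\end{proof}

An element $c>a$ is called {\em indecomposable over $a$} if $x\wedge y>a$ whenever $a<x\leq c$ and $a<y\leq c$.

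\begin{lemma}\label{narrow}
Let $H$ be a narrow frame with $0\neq1$.
\begin{enumerate}
\item If $a<b$, then some $c\leq b$ is indecomposable over $a$.
\item $H\cong\Op(S)$ for a $T_0$-space $S$ with $|S|\leq2^{|H|}$.
\item If $H$ satisfies DCC, then $S$ is scattered, and each point of $S$ lies in the closure of a single isolated point.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise put $b_0=b$ and recursively choose $c_n,b_{n+1}\in(a,b_n]$ with $c_n\wedge b_{n+1}=a$. This contradicts narrowness.

2. Let $b\not\leq a$, and let $c\leq a\vee b$ be indecomposable over $a$. Then $\{x:x\wedge c\not\leq a\}$ is a completely prime filter which contains $b$ but not $a$. Let $S$ be the set of all completely prime filters of $H$. It follows that $x\mapsto\{s\in S:x\in s\}$ is an isomorphism of $H$ onto a $T_0$-topology on $S$.

3. Let $\emptyset\neq A\subseteq S$. Since $S$ is $T_0$, a minimal open set meeting $A$ meets it in one point. So $S$ is scattered. By DCC each $s\in S$ has a least open neighborhood. It contains an isolated point $t$, and then $s\in\overline{\{t\}}$.
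\end{proof}

\section{Two families of ultrafilters}\label{s3}

The first lemma lets one ultrafilter control arbitrarily many others at once. Its proof combines Kunen's method of independent families \cite{Kun2} with the product Ramsey theorem \cite[Section 5.1]{GRS}. The latter says that for all $k_1,\dots,k_r,n\in\w$ there is $N$ such that each $2$-coloring of $\prod_i[N]^{k_i}$ is constant on some $\prod_i[M_i]^{k_i}$ with $|M_i|=n$.

\begin{lemma}\label{graph}
For every nonempty set $I$ there are a set $D$ partitioned into finite blocks, pairwise disjoint families $E_s$ $(s\in I)$ of two-element subsets of blocks, an ultrafilter $u$ on $D$, and ultrafilters $e_s$ on $E_s$ such that:
\begin{enumerate}
\item no block belongs to $u$;
\item $E_s\cap[B]^2\in e_s$ for all $B\in u$ and $s\in I$;
\item if $A_s\in e_s$ for all $s\in I$, then there is $B\in u$ with $E_s\cap[B]^2\subseteq A_s$ for all $s\in I$.
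\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=|I|+\w$, and let $\Gamma$ be the set of finitely supported functions from $I$ to $\w$. An {\em $s$-edge} is a pair of elements of $\Gamma$ which differ exactly at $s$. A {\em box} is a nonempty finite set $Q=\prod_{s\in I}Q_s\subseteq\Gamma$. For $a\in[I]^{<\w}$ and $n\in\w$, the box $Q$ is {\em $(a,n)$-wide} if $|Q_s|\geq n$ for all $s\in a$. Applying the product Ramsey theorem $|a|+1$ times, we get the following.
\begin{itemize}
\item[($*$)] For all $a,n$ there is $N$ with this property. For each $2$-coloring of the vertices and edges of an $(a,N)$-wide box there is an $(a,n)$-wide subbox, with singleton sides outside $a$, in which all vertices have one color and, for each $s$, all $s$-edges have one color.
\end{itemize}

Let $\mathcal Q$ be the discrete space of all boxes. By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}, the power $\mathcal Q^{2^\lambda}$ has a dense subset $P$ of size at most $\lambda$. Regard $P\times\Gamma$ as a disjoint union of copies of the graph $\Gamma$. Call $B\subseteq P\times\Gamma$ {\em large} if for all $a,n$ there is an $(a,n)$-wide box $Q$ such that $\{p\in P:\{p\}\times Q\subseteq B\}$ is somewhere dense in $\mathcal Q^{2^\lambda}$.

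Let $c_\alpha$, $\alpha<2^\lambda$, list all $2$-colorings of the vertices and edges of $P\times\Gamma$. For $T\in2^{I\sqcup\{*\}}$, call a set {\em $(\alpha,T)$-homogeneous} if $c_\alpha$ gives color $T(*)$ to all its vertices and color $T(s)$ to all $s$-edges inside it. We construct sets $B_\alpha$, $\alpha<2^\lambda$, so that all their finite intersections are large and each $B_\alpha$ is $(\alpha,T)$-homogeneous for some $T$.

At stage $\alpha$ let $\mathcal B$ consist of $P\times\Gamma$ and the finite intersections of the earlier sets. For $B\in\mathcal B$, let $K(B,a,n)$ be the set of those $T$ for which there is an $(a,n)$-wide box $Q$ such that
$$M=\{p\in P:\{p\}\times Q\text{ is an $(\alpha,T)$-homogeneous subset of }B\}$$
is somewhere dense. The sides of $Q$ outside $a$ can be shrunk to singletons. So membership in $K(B,a,n)$ depends only on $T{\restriction}(a\cup\{*\})$, and $K(B,a,n)$ is closed. To see that it is nonempty, take an $(a,N)$-wide box $Q'$ witnessing that $B$ is large, and apply ($*$) to each copy $\{p\}\times Q'\subseteq B$. There are finitely many subboxes and color patterns, so one outcome occurs for a somewhere dense set of $p$. The sets $K(B,a,n)$ are directed downwards, so by compactness they have a common element $T$.

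For each triple $(B,a,n)$ fix $Q$ and $M$ as above for this $T$, and a nonempty basic open set $O\subseteq\overline M$. There are at most $|\alpha|+\lambda<2^\lambda$ triples. Hence some coordinate $\eta<2^\lambda$ is restricted by none of the sets $O$. Put
$$B_\alpha=\bigcup\big\{\{p\}\times p(\eta):p\in P\text{ and }\{p\}\times p(\eta)\text{ is $(\alpha,T)$-homogeneous}\big\}.$$
This set is $(\alpha,T)$-homogeneous. For each triple, the points $p\in M\cap O$ with $p(\eta)=Q$ are dense in the nonempty open set $\{p\in O:p(\eta)=Q\}$, and they satisfy $\{p\}\times Q\subseteq B\cap B_\alpha$. So $B\cap B_\alpha$ is large for all $B\in\mathcal B$, which completes the recursion.

Let $D=B_0$, with the nonempty sets $D\cap(\{p\}\times\Gamma)$ as blocks, and let $E_s$ be the set of $s$-edges inside $D$. Let $u$ be generated by the sets $B_\alpha\cap D$, and $e_s$ by the sets $E_s\cap[B]^2$, $B\in u$. These are filters by largeness, and ultrafilters by homogeneity. Item (2) is clear, and (1) holds because no block is large. For (3), let $c_\alpha$ give color $1$ exactly to the edges in $\bigcup_sA_s$, and put $B=B_\alpha\cap D$. Each set $E_s\cap[B]^2$ is monochromatic and meets $A_s$, so it is contained in $A_s$.
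\end{proof}

The second lemma elaborates on the known fact that $\beta(\w)$ contains nontrivial convergent $\w_1$-sequences (cf.\ \cite{BSV}). We use two standard results. By Sikorski's theorem, a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra. By \cite[Lemma VII.6.10]{Kun}, for infinite $\theta$, a pairwise incompatible family of $2$-valued partial functions of size at most $\theta$ has at most $2^\theta$ members.

\begin{lemma}\label{flip}
Let $\theta_0<\dots<\theta_k$ and $\Lambda>2^{\theta_k}$ be infinite cardinals, and let $G=[\Lambda]^{<\w}$. There are ultrafilters $w$ and $w^i_a$ $(i\leq k$, $a\in G)$ on $G^{k+1}$ such that for each $i\leq k$:
\begin{enumerate}
\item $\{j:j(i)\cap b=\emptyset\}\in w$ for all $b\in[\Lambda]^{\leq\theta_i}$;
\item $\{j:j(l)\cap b=a\cap b\}\in w^i_a$ for all $a,b\in G$ and $l\leq i$;
\item for each $A\in w$ there is $b\subseteq\Lambda$ with $|b|\leq2^{\theta_i}$ such that $A\in w^i_a$ whenever $a\cap b=\emptyset$;
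\item every member of $w$ has cardinality $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_i$ be the set $G$ with the base of clopen sets $\{x:x\cap b=c\}$, where $|b|\leq\theta_i$ and $c\in[b]^{<\w}$. Let $\mathbb B_i$ be the regular open algebra of $G_0\times\dots\times G_i$. Taking the symmetric difference with $a\in G$ in every coordinate is a homeomorphism, so it induces an automorphism $\tau_a$ of $\mathbb B_i$.

Basic open subsets of this product are given by partial functions from $(i+1)\times\Lambda$ to $2$ of size at most $\theta_i$, and compatible functions give intersecting sets. So each $R\in\mathbb B_i$ has a dense subset which is a union of at most $2^{\theta_i}$ basic sets. Consequently,
\begin{itemize}
\item[($**$)] for each $R\in\mathbb B_i$ there is $b\subseteq\Lambda$ with $|b|\leq2^{\theta_i}$ such that $\tau_a(R)=R$ whenever $a\cap b=\emptyset$.
\end{itemize}

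By Sikorski's theorem there is a homomorphism $\psi_k:\mathcal P(G^{k+1})\to\mathbb B_k$ fixing all clopen sets. For $0<i\leq k$ consider the sets $\bigcup_m(R_m\times C_m)$, where $R_m\in\mathbb B_{i-1}$ and the $C_m$ form a finite clopen partition of $G_i$. They form a subalgebra of $\mathbb B_i$. Taking the section at the point $\emptyset\in G_i$ is a homomorphism from this subalgebra to $\mathbb B_{i-1}$. Extend it to $\chi_i:\mathbb B_i\to\mathbb B_{i-1}$, and put $\psi_{i-1}=\chi_i\circ\psi_i$.

Let $v_0$ be an ultrafilter of $\mathbb B_0$ containing all clopen neighborhoods of the point $\emptyset$, and let $v_i=\chi_i^{-1}(v_{i-1})$. The ultrafilter $w=\psi_i^{-1}(v_i)$ does not depend on $i$. Put
$$w^i_a=\{A\subseteq G^{k+1}:\tau_a(\psi_i(A))\in v_i\}.$$
If $l\leq i$ and $C\subseteq G_l$ is clopen, then $\psi_i$ maps $\{j:j(l)\in C\}$ to the cylinder over $C$ in $G_0\times\dots\times G_i$. This cylinder belongs to $v_i$ if and only if $\emptyset\in C$. This gives (1) and (2), and ($**$) gives (3).

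Suppose that $A\in w$ and $|A|<\Lambda$. Take $b$ from (3) for $i=0$, and pick $\xi\in\Lambda$ outside $b\cup\bigcup_{j\in A}j(0)$. Then $w^0_{\{\xi\}}$ contains the disjoint sets $A$ and $\{j:\xi\in j(0)\}$, a contradiction. This proves (4).
\end{proof}

\section{Lattices of free open filters without infinite ascending chains}\label{s4}

For an ultrafilter $q$ on a set $Z$, let $q^n$ be its Fubini power on $Z^n$. Thus $q^0$ is principal, $q^1=q$, and
$$A\in q^{n+k}\iff\{\sigma\in Z^n:\{\tau\in Z^k:\sigma\cat\tau\in A\}\in q^k\}\in q^n.$$

The following construction replaces each point $s$ of a scattered space by a discrete set carrying an ultrafilter $u_s$. Lemma~\ref{flip} will make the filter $\bigcap_su_s$ open while keeping the space Hausdorff. Lemma~\ref{graph} will make it regular open.

\begin{construction}\label{cons}
Let $S$ be a scattered space and $S_0$ the set of its isolated points. Assume that for each $s\in S\setminus S_0$ there is $p(s)\in S_0$ with $s\in\overline{\{p(s)\}}$. Let $\rk s$ be the Cantor--Bendixson rank of $s$, and write $t\prec s$ if $\rk t<\rk s$. The sets $\{t:t\prec s\}$ and $\{s\}\cup\{t:t\prec s\}$ are open.

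Apply Lemma~\ref{graph} with $I=S$. For $t\in S_0$ redefine $E_t$ as $\{\{d\}:d\in D\}$ and $e_t$ as the copy of $u$ on it. For $z\in\bigcup_sE_s$ let $C(z)$ be the block containing $z$. For a block $C$, let $E(C)$ be the finite set of pairs $z\subseteq C$ which belong to $E_s$ for some $s\notin S_0$. This $s$ is unique, and we denote it by $s(z)$. Number the elements $z\in E(C)$ injectively by integers $0\leq n(z)<|E(C)|$, and put $n(\{d\})=|E(C)|$ for $d\in C$.

For each rank $r$ occurring in $S$ choose a cardinal $\theta_r$ so that $\theta_0\geq|S|+|D|+\w$ and $\theta_r\geq2^{\theta_{r'}}$ for $r'<r$. Fix a cardinal $\Lambda$ above all $2^{\theta_r}$, and let $G=[\Lambda]^{<\w}$. For a block $C$ put
$$R(C)=\{0\}\cup\{\rk s(z):z\in E(C)\}.$$
Lemma~\ref{flip}, applied to the cardinals $\theta_r$, $r\in R(C)$, gives ultrafilters $w_C$ and $w^r_{C,a}$ on $G^{R(C)}$. Put
$$X_s=\{(s,z,j,\sigma):z\in E_s,\ j\in G^{R(C(z))},\ \sigma\in\w^{n(z)}\},\qquad X=\bigcup_{s\in S}X_s.$$
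Let $\pi:X\to S$ be the projection and $X^0=\pi^{-1}(S_0)$. Let $X_C$ be the set of points whose second coordinate is contained in the block $C$.

Fix a nonprincipal ultrafilter $q$ on $\w$. For $A\subseteq X$ and $z\in E_s$ put
$$A(s,z)=\{j:\{\sigma:(s,z,j,\sigma)\in A\}\in q^{n(z)}\}.$$
Define ultrafilters $u_s$ and $u_{s,a}$ ($a\in G$) on $X$, concentrated on $X_s$, by
\begin{align*}
A\in u_s&\iff\{z\in E_s:A(s,z)\in w_{C(z)}\}\in e_s,\\
A\in u_{s,a}&\iff\{z\in E_s:A(s,z)\in w^{\rk s}_{C(z),a}\}\in e_s.
\end{align*}
By Lemma~\ref{graph}(1),(2), none of them contains a set $X_C$. In particular, they are nonprincipal. For $x=(s,z,j,\sigma)\notin X^0$ and $d\in z$, let $h_{x,d}$ be the image of $q^{n(\{d\})-n(z)}$ under the map
$$\tau\mapsto(p(s),\{d\},j,\sigma\cat\tau).$$
This is a nonprincipal ultrafilter concentrated on $X^0\cap X_{C(z)}$.

Since $|X|=\Lambda$, there is an injection $\nu:X\to\Lambda$ such that $\nu(x)$ exceeds all elements of $j(\rk s)$ for each $x=(s,z,j,\sigma)$. Put $a(x)=j(\rk s)\cup\{\nu(x)\}$. The sets $a(x)\in G$ are nonempty and pairwise distinct, because $\max a(x)=\nu(x)$.

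Declare $V\subseteq X$ open if each $x=(s,z,j,\sigma)\in V\setminus X^0$ satisfies:
\begin{itemize}
\item[(O1)] $V\in h_{x,d}$ for both $d\in z$;
\item[(O2)] $s$ has a neighborhood $N$ such that $V\in u_{t,a(x)}$ for all $t\in N$ with $t\prec s$.
\end{itemize}
This defines a topology on $X$. Finally, put $\F=\bigcap_{s\in S}u_s$.
\end{construction}

\begin{theorem}\label{scat}
Let $S$ be a scattered space in which each point lies in the closure of a single isolated point. Then there is a scattered Hausdorff space $Y$ with $\OF(Y)\cong\Filt(\Op(S))$.
\end{theorem}

\begin{proof}
Let $X$ and $\F$ be as in Construction~\ref{cons}. The points of $X^0$ are isolated, and $X^0$ is dense by (O1). The map $\pi$ is continuous, because each neighborhood of $s\notin S_0$ contains $p(s)$. It is open by (O2). For $x\in X_s$ the set $\{x\}\cup\bigcup_{t\prec s}X_t$ is open, so $X$ is scattered. By Lemma~\ref{real}, it remains to prove the following four claims.

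\begin{claim}\label{c1}
The filter $\F$ is open.
\end{claim}

Let $s\notin S_0$ and $A\in\bigcap_{t\prec s}u_t$. We first show that $u_s$-almost every $x=(s,z,j,\sigma)$ satisfies
\begin{equation}\label{good}
A\in h_{x,d}\text{ for both }d\in z,\quad\text{and}\quad A\in u_{t,a(x)}\text{ for all }t\prec s.
\end{equation}
The set $B=\{d:A(p(s),\{d\})\in w_{C(\{d\})}\}$ belongs to $u$. So $e_s$-almost every $z$ is contained in $B$. For such $z$, $w_{C(z)}$-almost every $j$ lies in $A(p(s),\{d\})$ for both $d\in z$. For such $z$ and $j$, the first half of \eqref{good} holds for $q^{n(z)}$-almost every $\sigma$.

For each $t\prec s$ and each $z'\in E_t$ with $A(t,z')\in w_{C(z')}$, apply Lemma~\ref{flip}(3) to $A(t,z')$ and the index $\rk t$. We get at most $\theta_0$ subsets of $\Lambda$, each of size at most $\theta_{\rk s}$. Their union $b$ has size at most $\theta_{\rk s}$. If $a(x)\cap b=\emptyset$, then the second half of \eqref{good} holds. Now fix $z\in E_s$. By Lemma~\ref{flip}(1), $j(\rk s)\cap b=\emptyset$ for $w_{C(z)}$-almost every $j$. At most $|b|<\Lambda$ elements $j$ have $\nu(s,z,j,\sigma)\in b$ for some $\sigma$, and by Lemma~\ref{flip}(4) they form a set outside $w_{C(z)}$. Thus $a(x)\cap b=\emptyset$ for $u_s$-almost every $x$, as required.

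Given $F\in\F$, define sets $V_s\subseteq X_s$ by recursion on the rank. For $s\in S_0$ let $V_s=F\cap X_s$. For $s\notin S_0$ let $V_s$ consist of the points of $F\cap X_s$ which satisfy \eqref{good} with $A=\bigcup_{t\prec s}V_t$. By induction, $V_s\in u_s$ for all $s$. So $\bigcup_sV_s$ is an open member of $\F$ contained in $F$.

\begin{claim}
The map $T\mapsto[\pi^{-1}(T)]$ is an isomorphism of $\Op(S)$ onto $\Op(X)/\F$.
\end{claim}

It is a lattice homomorphism, and it is injective since each member of $\F$ meets each $X_s$. Let $V\subseteq X$ be open and $T=\{s:V\in u_s\}$. The complement of $V\mathbin{\triangle}\pi^{-1}(T)$ belongs to every $u_s$. By Claim~\ref{c1} it contains an open set $F\in\F$. Then $V\cap F=\pi^{-1}(T)\cap F$. Hence $T=\pi(V\cap F)$ is open and $[V]=[\pi^{-1}(T)]$.

\begin{claim}
The filter $\F$ is regular open.
\end{claim}

Let $A\in\F$. By Lemma~\ref{graph}(3) there is $B\in u$ such that $A(s,z)\in w_{C(z)}$ whenever $s\notin S_0$, $z\in E_s$ and $z\subseteq B$. Let $W$ consist of all points $(t,\{d\},j,\rho)\in A\cap X^0$ such that $d\in B$ and
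$$(s(z),z,j,\rho{\restriction}n(z))\in A\quad\text{for all }z\in E(C(\{d\}))\text{ with }z\subseteq B.$$
For fixed $d\in B$ these are finitely many conditions. Each of them holds for $w_{C(\{d\})}$-almost every $j$ and then for $q^{n(\{d\})}$-almost every $\rho$. Hence $W\in u_t$ for all $t\in S_0$, that is, $W\cup(X\setminus X^0)\in\F$. By Claim~\ref{c1} this set contains an open $V\in\F$. Since $X^0$ is dense, $V\subseteq\overline W$. So the regular open set $\Int\overline W$ belongs to $\F$.

We check that $\Int\overline W\subseteq A$. First, $\Int\overline W\cap X^0=W\subseteq A$. Let $x=(s,z,j,\sigma)\in\Int\overline W\setminus X^0$. By (O1), $W\in h_{x,d}$ for both $d\in z$. Therefore $z\subseteq B$, and $W$ contains a point $(p(s),\{d\},j,\sigma\cat\tau)$ with $d\in z$. The definition of $W$ now gives $x\in A$.

\begin{claim}
The space $X$ is Hausdorff and the filter $\F$ is free.
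\end{claim}

For $c\subseteq b\in G$ put
$$U_{b,c}=\{x=(s,z,j,\sigma)\in X:a(x)\cap b=j(0)\cap b=c\}.$$
Only finitely many $x$ have $\nu(x)\in b$. So Lemma~\ref{flip}(1),(2) yields
$$U_{b,\emptyset}\in u_t\quad\text{and}\quad U_{b,a\cap b}\in u_{t,a}\qquad\text{for all }t\in S,\ a\in G.$$
Hence $U_{b,c}$ satisfies (O2). If $x=(s,z,j,\sigma)\in U_{b,c}\setminus X^0$ and $d\in z$, then all but finitely many points $(p(s),\{d\},j,\sigma\cat\tau)$ lie in $U_{b,c}$, because $\rk p(s)=0$. So (O1) holds too, and $U_{b,c}$ is open. The sets $X\setminus X_C$ are also open, and they belong to all $u_t$ and $u_{t,a}$.

Next, $h_{x,d}=h_{x',d'}$ implies $x=x'$. Indeed, let $x=(s,z,j,\sigma)$ and $x'=(s',z',j',\sigma')$ with $n(z)\leq n(z')$. Equality of the ultrafilters gives $d=d'$ and $j=j'$, so $z$ and $z'$ lie in one block. The set of points whose last coordinate extends $\sigma'$ belongs to $h_{x',d'}$. Since $q$ is nonprincipal, it belongs to $h_{x,d}$ only if $\sigma=\sigma'$. Then $n(z)=n(z')$, so $z=z'$ and $s=s'$.

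Put $h_x=\bigcap_{d\in z}h_{x,d}$ for $x\notin X^0$, and let $h_x$ be the principal ultrafilter at $x$ for $x\in X^0$. Consider distinct points $x\in X_C$ and $x'\in X_{C'}$. By the previous paragraph there are disjoint sets $M\in h_x$ and $M'\in h_{x'}$. We may assume that $M\subseteq X^0\cap X_C$ and $M'\subseteq X^0\cap X_{C'}$. With $b=a(x)\cup a(x')$ and $Z=X_C\cup X_{C'}$, the sets
$$\{x\}\cup M\cup(U_{b,a(x)}\setminus Z)\quad\text{and}\quad\{x'\}\cup M'\cup(U_{b,a(x')}\setminus Z)$$
are open. They are disjoint, as $a(x)\neq a(x')$. Since $a(x)\neq\emptyset$, the first of them also misses the set $U_{b,\emptyset}\setminus Z\in\F$. So $x$ is not a cluster point of $\F$.
\end{proof}

Together with the results of Section~\ref{s2}, this gives the following.

\begin{theorem}\label{acc}
For a poset $L$ which has a least element and satisfies ACC, the following conditions are equivalent:
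\begin{enumerate}
\item $L\cong\OF(X)$ for a Hausdorff space $X$;
\item $L\cong\OF(X)$ for a scattered Hausdorff space $X$;
\item $L^\infty$ is a coframe.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Let $\F$ be the least element of $\OF(X)$ and $H=\Op(X)/\F$. Then $L\cong\Filt(H)$, and $H$ is a frame by Lemma~\ref{frame}. Since $H$ satisfies DCC, all its filters are principal. So $L^\infty$ is dual to $H$.

(3)$\Rightarrow$(2). The dual $H$ of $L^\infty$ is a frame with DCC, and $\Filt(H)\cong L$. By Lemmas~\ref{frame} and~\ref{narrow}, $H\cong\Op(S)$ for a space $S$ to which Theorem~\ref{scat} applies.
\end{proof}

A bounded lattice $L$ is a coframe if and only if $L^\infty$ is. So Theorems~\ref{bsz} and~\ref{acc} prove the first two assertions of the Main Theorem. Finite distributive lattices and complete chains are coframes, and we obtain the answer to Question~\ref{q1}.

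\begin{corollary}
A finite lattice is isomorphic to some $\OF(X)$ if and only if it is distributive. For an ordinal $\alpha>0$, the chain $(\alpha,\geq)$ is isomorphic to some $\OF(X)$ if and only if $\alpha$ is a successor. Each of these lattices is the lattice of all H-closed extensions of a scattered Hausdorff space.
\end{corollary}

We turn to Question~\ref{q3}. By \cite[Definition 4.3]{BSZ}, an ultrafilter $\U$ on a discrete space $D$ has {\em height greater than $\w$} if $\{\U\}$ is the $\w$-th Cantor--Bendixson level of a scattered subspace of $\beta(D)$ whose finite levels $X_n$ have two properties. First, the neighborhoods of $\U$ trace an ultrafilter $\U_n$ on each $X_n$. Second, if $A_n\in\U_n$ and $\bigcup_nA_n$ is open in the subspace, then some $B\in\U$ satisfies $\overline B\cap X_n\subseteq A_n$ for all $n$.

The next proof adapts the method by which Bukovsk\'y and Butkovi\v{c}ov\'a \cite{BB} obtained an ultrafilter with $\aleph_0$ Rudin--Frol\'{\i}k predecessors. We claim no novelty beyond this application of it.

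\begin{proposition}
There is an ultrafilter on a countable set whose height is greater than $\w$.
\end{proposition}

\begin{proof}
Let $\{C_\eta:\eta<\mathfrak c\}$ be an independent family on $\w$. Let $q$ be a nonprincipal ultrafilter containing every $\w\setminus C_\eta$ and every union of infinitely many sets $C_\eta$. Each member of $q$ meets all but finitely many $C_\eta$.

Let $D=\w^{<\w}$, let $x_{\sigma,n}\in\beta(D)$ be the image of $q^n$ under $\tau\mapsto\sigma\cat\tau$, and put $X_n=\{x_{\sigma,n}:\sigma\in D\}$. Then $X_{n+1}\subseteq\overline{X_n}$, and each point of $X_n$ is isolated in $\bigcup_{m\geq n}X_m$. So for each $\U$ in the nonempty compact set $K=\bigcap_n\overline{X_n}$, the space $\{\U\}\cup\bigcup_nX_n$ has levels $X_n$ and $\{\U\}$.

Let $E_\alpha$, $\alpha<\mathfrak c$, list the subsets of $\bigcup_nX_n$. We choose $B_\alpha\subseteq D$ so that each $\overline{B_\alpha}\cap X_n$ is contained in or disjoint from $E_\alpha$, and the closure of each finite intersection of the sets $B_\alpha$ meets $K$. Any $\U\in K$ containing all $B_\alpha$ is then as required.

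At stage $\alpha$ pick $y\in K$ containing the earlier sets. Disjoint subsets of the countable discrete set $X_n$ have disjoint closures. So there is a decreasing sequence of sets $Y_n\in y$ such that $\overline{Y_n}\cap X_n$ is contained in or disjoint from $E_\alpha$. For each $n$ and each finite intersection $F$ of earlier sets, choose $\sigma$ with $F\cap Y_n\in x_{\sigma,n+1}$. Then $\{i:F\cap Y_n\in x_{\sigma\cat i,n}\}\in q$. There are fewer than $\mathfrak c$ such sets, so some $C_\eta$ meets all of them. Put
$$Z_n=\{\rho\in D:|\rho|>n,\ \rho(|\rho|-n-1)\in C_\eta\},\qquad B_\alpha=\bigcup_n(Y_n\cap Z_n).$$
By the choice of $\eta$, each set $\overline{F\cap B_\alpha}$ meets every $X_n$, and hence meets $K$. Since $\overline{Z_n}\cap X_m=\emptyset$ for $n<m$, we have $\overline{B_\alpha}\cap X_m\subseteq\overline{Y_m}$ for all $m$.
\end{proof}

\section{Infinite ascending chains and measurable cardinals}\label{s5}

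We begin with a form of a theorem of Liu \cite{Liu}.

\begin{lemma}\label{liu}
Assume that there are no measurable cardinals. If $\U$ is a free open ultrafilter on a space $Z$, then there are open sets $W_n\notin\U$, $n\in\w$, whose union is dense in $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a maximal disjoint family of nonempty open sets outside $\U$. Its union is dense, as $\U$ is free. Hence $\{\mathcal A\subseteq\mathcal W:\bigcup\mathcal A\in\U\}$ is a nonprincipal ultrafilter on $\mathcal W$. It is not $\w_1$-complete, so $\mathcal W$ is covered by subfamilies $\mathcal A_n$, $n\in\w$, outside it. Put $W_n=\bigcup\mathcal A_n$.
\end{proof}

\begin{proposition}\label{dcc}
Assume that there are no measurable cardinals. If $\F$ is a free open filter on $X$ and $H=\Op(X)/\F$ is a narrow frame, then $H$ satisfies DCC.
\end{proposition}

\begin{proof}
Suppose that $[U_0]>[U_1]>\dots$, and let $[A]$ be the infimum of this sequence. The trace of $\F$ on $X\setminus A$ is a free open filter, and its algebra of germs is the interval of $H$ above $[A]$. So we may assume that the infimum is $0$.

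Take a maximal family of elements which are indecomposable over $0$ and have pairwise meets $0$. It is finite. By Lemma~\ref{narrow}(1), each $[U_n]$ has a nonzero meet with some member of it. Hence one member $c$ satisfies $[U_n]\wedge c>0$ for all $n$. The open sets $V$ with $[V]\wedge c>0$ generate a filter $\U\supseteq\F$. It is an open ultrafilter, because $[V]\wedge c=0$ implies $c\leq[X\setminus\overline V]$. Take the sets $W_n$ from Lemma~\ref{liu}, and put
$$V=\bigcup_n\Big(W_n\cap\bigcap_{k\leq n}\big(U_k\cup(X\setminus\overline{U_k})\big)\Big).$$
This set is open and dense, so $[V]\wedge c>0$. For each $n$ we have $V\subseteq U_n\cup(X\setminus\overline{U_n})\cup\bigcup_{k<n}W_k$. Of these sets only $U_n$ belongs to $\U$, so $[V]\wedge c\leq[U_n]$. Thus the infimum is not $0$, a contradiction.
\end{proof}

The next theorem answers Question~\ref{q2} and completes the proof of the Main Theorem.

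\begin{theorem}\label{meas}
The following statements are equivalent:
\begin{enumerate}
\item there is a measurable cardinal;
\item some $\OF(X)$ is isomorphic to $\w+1$;
\item some $\OF(X)$ is isomorphic to an infinite ordinal;
\item some $\OF(X)$ fails ACC, and is countable or satisfies DCC.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.

(4)$\Rightarrow$(1). Let $\F$ be the first term of a strictly increasing sequence in $\OF(X)$. By Lemma~\ref{frame}, $H=\Op(X)/\F$ is a narrow frame. Since $\Filt(H)$ fails ACC, $H$ fails DCC. Now apply Proposition~\ref{dcc}.

(1)$\Rightarrow$(2). Let $v$ be a nonprincipal $\w_1$-complete ultrafilter on a cardinal $\kappa$. Give $X=\kappa^{<\w}\setminus\{\emptyset\}$ the usual tree topology: $V$ is open if $\{\xi:\sigma\cat\xi\in V\}\in v$ for all $\sigma\in V$. The cones $\{\tau:\tau\supseteq\sigma\}$ are clopen, so $X$ is Hausdorff. Call a nonempty subtree $T\subseteq\kappa^{<\w}$ {\em full} if $\{\xi:\sigma\cat\xi\in T\}\in v$ for all $\sigma\in T$. The sets $T\setminus\{\emptyset\}$ with $T$ full are clopen and generate a free filter $\F$.

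Let $V$ be open. The set $M=\{n\geq1:V\cap\kappa^n\in v^n\}$ is closed upwards. Each member of $v^n$ contains the $n$-th level of a full tree, and countable intersections of full trees are full. So $V$ has the same germ as $\bigcup_{n\in M}\kappa^n$. The open sets $\bigcup_{n\geq m}\kappa^n$, $m\geq1$, have distinct nonzero germs. Thus $\Op(X)/\F$ consists of a decreasing $\w$-sequence and $0$, and its filters form a chain of type $\w+1$. Lemma~\ref{real} gives (2).
\end{proof}

With one instance of GCH, a measurable cardinal gives much more. The recursion below is the standard construction of a generic filter over an ultrapower (see \cite{Cum}).

\begin{proposition}\label{gch}
Let $\kappa$ be measurable and $2^\kappa=\kappa^+$. Then $\Op(S)$ is realizable for every space $S$ with $|S|<\kappa$.
\end{proposition}

\begin{proof}
Let $v$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and put $\mu_\xi=(|\xi|+|S|+\w)^+$ for $\xi<\kappa$. Let $X$ be the set of pairs $(\xi,y)$, where $y:\mu_\xi\to S$ is eventually constant, and let $\pi(\xi,y)$ be the eventual value of $y$. For $p\in S^{<\mu_\xi}$ put $B(\xi,p)=\{(\xi,y):p\subseteq y\}$. The sets $B(\xi,p)\cap\pi^{-1}(T)$, $T\in\Op(S)$, form a base of a Hausdorff topology. Each $B(\xi,p)$ is clopen and is mapped onto $S$ by $\pi$.

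Fix an open $V\subseteq X$ and $\xi<\kappa$. Let $T(p)$ be the largest open $T\subseteq S$ with $B(\xi,p)\cap\pi^{-1}(T)\subseteq V$. It grows with $p$. Since $\mu_\xi$ is regular and exceeds $|S|$, each $p$ has an extension $p'$ such that $T(p'')=T(p')$ for all $p''\supseteq p'$. Then
$$V\cap B(\xi,p')=\pi^{-1}(T(p'))\cap B(\xi,p'),$$
and we say that $p'$ {\em decides} $V$ at $\xi$.

As $|X|=\kappa$, we can list the open sets as $V_\alpha$, $\alpha<\kappa^+$. We choose $f_\alpha\in\prod_{\xi}S^{<\mu_\xi}$ so that each $f_\alpha(\xi)$ decides $V_\alpha$ at $\xi$, and $\{\xi:f_\beta(\xi)\subseteq f_\alpha(\xi)\}\in v$ for $\beta<\alpha$. At stage $\alpha>0$ list the earlier functions as $g_\eta$, $\eta<\kappa$, and put
$$f(\xi)=\bigcup\big\{g_\eta(\xi):\eta<\xi\text{ and }\{g_\zeta(\xi):\zeta\leq\eta\}\text{ is a chain}\big\}\in S^{<\mu_\xi}.$$
By $\kappa$-completeness, $f$ extends each $g_\eta$ on a set from $v$. Let $f_\alpha(\xi)\supseteq f(\xi)$ decide $V_\alpha$ at $\xi$.

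The clopen sets $\bigcup_{\xi\in A}B(\xi,f_\alpha(\xi))$, where $A\in v$ and $\alpha<\kappa^+$, generate a free filter $\F$. The homomorphism $T\mapsto[\pi^{-1}(T)]$ from $\Op(S)$ to $\Op(X)/\F$ is injective. Since $|\Op(S)|<\kappa$, the open set $T(f_\alpha(\xi))$ computed for $V_\alpha$ equals a fixed $T$ for $v$-almost all $\xi$. Then $[V_\alpha]=[\pi^{-1}(T)]$, so the homomorphism is onto.
\end{proof}

\begin{theorem}\label{class}
Let $L$ be a lattice which is countable or satisfies DCC.
\begin{enumerate}
\item If there are no measurable cardinals, then $L$ is isomorphic to some $\OF(X)$ if and only if $L$ is a coframe satisfying ACC.
\item If $\kappa>|L|$ is measurable and $2^\kappa=\kappa^+$, then $L$ is isomorphic to some $\OF(X)$ if and only if $L\cong\Filt(H)$ for a frame $H$. In particular, every successor ordinal below $\kappa$ is isomorphic to some $\OF(X)$.
\end{enumerate}
\end{theorem}

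\begin{proof}
Item (1) follows from Theorems~\ref{bsz}, \ref{acc} and~\ref{meas}. In (2), necessity follows from Theorem~\ref{bsz} and Lemma~\ref{frame}(1). Conversely, Lemmas~\ref{frame}(2) and~\ref{narrow}(2) give $H\cong\Op(S)$ with $|S|<\kappa$. So Proposition~\ref{gch} and Lemma~\ref{real} apply. Finally, $\alpha+1\cong\Filt(H)$, where $H$ is the set of non-limit ordinals $\leq\alpha+1$, including $0$, with the reversed order.
\end{proof}

Our last result shows that the assumption on $S$ in Theorem~\ref{scat} cannot be dropped in ZFC, even for the convergent sequence.

\begin{proposition}
Assume that there are no measurable cardinals. Let $S$ be a scattered space with countably many isolated points. Then $\Op(S)$ is realizable if and only if each point of $S$ lies in the closure of a single isolated point.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem~\ref{scat} and Lemma~\ref{real}. For necessity, let $X$ and $\F$ realize $\Op(S)$, and identify germs with open subsets of $S$. Let $S_0=\{t_n:n\in\w\}$ be the set of isolated points, and suppose that $s\notin\overline{\{t_n\}}$ for all $n$. Choose open sets $U_n\subseteq U\subseteq X$ with $[U_n]=\{t_n\}$ and $[U]=S_0$. Since $[X\setminus\overline U]=\emptyset$, we may assume that $U$ is dense.

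Let $N=\{s\}\cup\{t:t\prec s\}$. Choose open sets $A$, $A'$ with germs $N$, $N\setminus\{s\}$, and put $Z=A\setminus A'$. Every member of $\F$ meets $Z$. For each open $V$ there is $F\in\F$ such that $F\cap Z\subseteq V$ if $s\in[V]$, and $F\cap Z\cap V=\emptyset$ otherwise. So $\F$ traces a free open ultrafilter on $Z$. Take $W_n\subseteq Z$ from Lemma~\ref{liu}. Since $s\in[X\setminus\overline{U_n}]$, there is a decreasing sequence of regular open sets $F_n\in\F$ with $F_n\cap Z\cap(W_n\cup\overline{U_n})=\emptyset$.

The set $V=\bigcup_n(U_n\cap F_n)$ has germ $S_0$. So $F\cap V=F\cap U$ for some open $F\in\F$. Pick $x\in F\cap\bigcup_nW_n$, and let $n$ be least with $x\notin F_n$. Then $M=F\setminus\bigcup_{k<n}\overline{U_k}$ is an open neighborhood of $x$, and $M\cap U=M\cap V\subseteq F_n$. As $U$ is dense and $F_n$ is regular open, we get $x\in M\subseteq F_n$, a contradiction.
\end{proof}

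Theorem~\ref{class} describes the countable lattices of free open filters in all cases but one: measurable cardinals exist and GCH fails at each of them. We were unable to settle this case.

\begin{problem}
Can the assumption $2^\kappa=\kappa^+$ be removed from Theorem~\ref{class}(2)?
\end{problem}

\end{document}
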